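\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Post-Newtonian motion of free bodies and the exact Schwarzschild field
from the Maxwell equations of the extended space model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gravity law is derived from the linear Maxwell equations of flat (1+4)
space. It follows from an action and has no free parameter besides Newton's
constant. For arbitrary matter it coincides with general relativity in the
whole first post-Newtonian approximation. For static spherical stars it
coincides with general relativity exactly, inside and outside the star.

Among the models in which matter feels a metric built algebraically from the
5-potential, this accuracy cannot be raised by one more order. Post-Newtonian
agreement forces the current of a resting body to move along the fifth
coordinate with velocity $\sqrt3\,c/2$. It also forces the radiated energy of
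a circular binary to be negative, so no such model can replace general
relativity. For Pioneer 10 the law gives no acceleration of first order in the
velocity.
\end{abstract}

The extended space model (ESM) formulates electrodynamics in a flat space with
coordinates $(t,\vec x,s)$ and metric $\eta_{ab}={\rm diag}(+,-,-,-,-)$
\cite{AT}. The idea of finding gravitation among the components of a
five-dimensional Maxwell field is due to Nordstr\"om \cite{Nord}, whose scalar
law does not deflect light. Tsipenyuk and Belayev \cite{TB} used the same
equations to propose a correction to Newton's law of first order in the
velocity, and compared it with the annual term in the Pioneer 10 data. The
classical relativistic effects have been treated in ESM by associating
rotations of the extended space with a given gravitational field
\cite{T01,TB19}. That method describes test particles and does not give the
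field of a system of moving bodies.

Let us recall the equations. We put $c=1$ and denote the gravitational
constant by $\gamma$. The indices run over $a,b=0,\dots,4$,
$\mu,\nu,\lambda=0,\dots,3$ and $i,j,l=1,2,3$. The extended Maxwell system is
\begin{equation}\label{max}
F^{ab}=\partial^a{\cal A}^b-\partial^b{\cal A}^a,\qquad
\partial_aF^{ab}=4\pi\gamma{\cal J}^b .
\end{equation}
Besides $\vec E$ and $\vec H$ it contains the fields $G_i=F^{4i}$ and
$Q=F^{40}$, which satisfy
\begin{equation}\label{GQ}
{\rm div}\,\vec G+\partial_tQ=-4\pi\gamma{\cal J}^4,\qquad
\partial_t\vec G+{\rm grad}\,Q=\partial_s\vec E .
\end{equation}
In \cite{TB} the field $\vec G$ is static, $\vec E=\vec H=0$, and $Q$ is
postulated to be proportional to the time integral of the mass density. The
first equation (\ref{GQ}) then has the form of Poisson's equation. The second,
however, requires ${\rm grad}\,Q=0$, which excludes a bounded body. So a
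different derivation is needed.

Outside ESM, the post-Newtonian limit of general relativity (GR) has been
obtained from scalar and vector fields by Ni \cite{Ni}, Rastall \cite{Ras} and
Svidzinsky \cite{Sv}. Ni's theory has a preferred frame. The theories
\cite{Ras,Sv} have nonlinear vacuum equations and give the exponential metric
in place of the Schwarzschild one, so that the coefficient of $(\gamma M/r)^2$
in $-g_{11}$ is $2$ instead of $3/2$. Goenner and Leclerc \cite{GL} recover
many exact solutions of GR, including Kerr's, but their field equations are
Einstein's own, written for a restricted metric. The conformally flat
approximation of Isenberg, Wilson and Mathews \cite{Is,WM} is correct both at
first post-Newtonian order and in spherical symmetry. It is a nonlinear
elliptic system tied to one slicing of space-time.

In the present paper we obtain both of these properties from the linear system
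(\ref{max}), with a Poincar\'e invariant action. We know of no earlier model
that does this. We borrow from \cite{Ras,Sv} the idea of a metric built from a
unit vector, and from \cite{Is,WM} the static variables $\psi$ and
$\alpha\psi$ used below. The new step is to identify $\psi-1$ and
$1-\alpha\psi$ with two light-cone components of the 5-potential. We treat in
turn static fields, moving matter, the limits of the approach, and Pioneer 10.

\medskip
Physical space-time is taken to be the hyperplane $s=0$. On it the 5-potential
is $A^a=(\varphi,\vec A,B)$, and we consider fields for which $A^\mu$ is
timelike and future directed. Put
\begin{equation}
N=\sqrt{\varphi^2-\vec A^{\,2}},\qquad n^\mu=A^\mu/N .
\end{equation}
Indices of $A$, $n$ and $\partial$ are moved with $\eta$. Matter, light and
clocks respond only to the metric
\begin{equation}\label{g}
g_{\mu\nu}=\alpha^2n_\mu n_\nu+\psi^4(\eta_{\mu\nu}-n_\mu n_\nu),\qquad
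\sqrt{-g}=\alpha\psi^6 ,
\end{equation}
where $\alpha$ and $\psi$ are smooth functions of $N$ and $B$, equal to $1$ at
the origin. We work in the domain $\alpha,\psi>0$. Every Lorentz covariant
symmetric tensor made algebraically from $A^\mu$ and $B$ is a combination of
the two terms in (\ref{g}).

If $A^\mu$ were the ordinary electromagnetic potential, a neutral body would
produce only $B$. Its metric would be conformally flat and would not deflect
light. We therefore assign all five components to gravitation, and count the
ordinary electromagnetic field as matter.

The action is the Maxwell action in Fermi's form plus the generally covariant
action of matter:
\begin{equation}\label{I}
I=\frac{\kappa}{8\pi\gamma}\int\eta_{ab}\,\partial_\mu A^a\,\partial^\mu A^b\,
d^4x+I_m[g],\qquad \kappa\ne0 .
\end{equation}
Defining the current by $\delta I_m=\kappa\int\eta_{ab}J^a\delta A^b\,d^4x$,
we get
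\begin{equation}\label{wave}
\Box A^a=4\pi\gamma J^a,\qquad \Box=\partial_t^2-\nabla^2 .
\end{equation}
The metric depends on the potential itself, which we fix as the retarded
solution of (\ref{wave}).

The 4-current $J^\mu$ need not be conserved, and here the fifth coordinate is
used. Continue the fields off the hyperplane by
\begin{equation}
{\cal A}^\mu=A^\mu,\quad {\cal A}^4=B-s\,\partial_\mu A^\mu,\qquad
{\cal J}^\mu=J^\mu,\quad {\cal J}^4=J^4-s\,\partial_\mu J^\mu .
\end{equation}
Then $\partial_a{\cal A}^a=0$ and $\partial_a{\cal J}^a=0$ identically, and
(\ref{wave}) gives $(\Box-\partial_s^2){\cal A}^a=4\pi\gamma{\cal J}^a$. Hence
the whole system (\ref{max}) holds exactly, with a conserved 5-current that
vanishes outside matter.

To find the current we introduce the energy density, the trace of the stress
and a weighted energy flux in the rest frame of $n^\mu$:
\begin{equation}\label{ESf}
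\begin{gathered}
{\cal E}=\alpha^2T^{\mu\nu}n_\mu n_\nu,\qquad
\Sigma=\psi^4T^{\mu\nu}(n_\mu n_\nu-\eta_{\mu\nu}),\\
f^\mu=\alpha\psi^6(\delta^\mu_\nu-n^\mu n_\nu)T^{\nu\lambda}n_\lambda .
\end{gathered}
\end{equation}
We have $\delta I_m=-\frac12\int\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}d^4x$,
$\delta N=n^\mu\delta A_\mu$ and
$N\delta n_\mu=\delta A_\mu-n_\mu\delta N$. Therefore
\begin{equation}\label{var}
\delta I_m=\int\Big[-\psi^6{\cal E}\,\delta\alpha
+2\alpha\psi^5\Sigma\,\delta\psi
+\frac{\psi^4-\alpha^2}{N}f^\mu\delta A_\mu\Big]d^4x .
\end{equation}

Our model is the following member of the class (\ref{g}), (\ref{I}):
\begin{equation}\label{model}
\begin{gathered}
\kappa=4,\qquad \psi=1+p,\qquad \alpha\psi=1-q,\\
p=k^{-1}(N+B),\qquad q=k(N-B),\qquad k=2+\sqrt3 .
\end{gathered}
\end{equation}
Note that $k+k^{-1}=4$ and $k-k^{-1}=2\sqrt3$. Since
$\delta\alpha=-(\delta q+\alpha\,\delta p)/\psi$, the first two terms in
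(\ref{var}) equal $K\delta q+P\delta p$, where
\begin{equation}\label{KP}
K=\psi^5{\cal E},\qquad P=\alpha\psi^5({\cal E}+2\Sigma).
\end{equation}
The current is thus
\begin{equation}\label{J}
J^\mu=\frac{kK+k^{-1}P}{4}\,n^\mu+\frac{\psi^4-\alpha^2}{4N}\,f^\mu,\qquad
J^4=\frac{kK-k^{-1}P}{4} .
\end{equation}
Equations (\ref{g}), (\ref{wave}), (\ref{model}) and (\ref{J}) are the gravity
law of this paper.

\medskip
Let us consider first a static field of arbitrary strength. Here $\vec A=0$
and $T^{0i}=0$, so that $N=\varphi$, $f^\mu=0$ and
\begin{equation}\label{cs}
g_{\mu\nu}dx^\mu dx^\nu=\alpha^2dt^2-\psi^4d\vec x^{\,2}.
\end{equation}
By (\ref{J}), $J^0+J^4=kK/2$ and $J^0-J^4=P/(2k)$. The sum and the difference
of the equations for $\varphi$ and $B$ are therefore
\begin{equation}\label{stat}
\nabla^2\psi=-2\pi\gamma\psi^5{\cal E},\qquad
\nabla^2(\alpha\psi)=2\pi\gamma\alpha\psi^5({\cal E}+2\Sigma).
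\end{equation}

Compare these with GR. Put
$Z^\mu_\nu=R^\mu_\nu-\frac12R\,\delta^\mu_\nu-8\pi\gamma T^\mu_\nu$. For any
static metric $Z^0_0=0$ means that the scalar curvature of space is
$16\pi\gamma{\cal E}$. Given this, $Z^i_i=0$ means that the covariant
Laplacian of $\alpha$ is $4\pi\gamma\alpha({\cal E}+\Sigma)$. For (\ref{cs})
the curvature is $-8\psi^{-5}\nabla^2\psi$ and the Laplacian is
$\psi^{-5}[\nabla^2(\alpha\psi)-\alpha\nabla^2\psi]$. So (\ref{stat}) is
equivalent to $Z^0_0=Z^i_i=0$.

Take a regular solution of Einstein's equations of the form (\ref{cs}) on all
of space, with $\alpha,\psi\to1$ at infinity. Let ${\cal E}\ge0$,
${\cal E}\not\equiv0$ and ${\cal E}+2\Sigma\ge0$. The maximum principle applied
to (\ref{stat}) gives $p>0$ and $q\ge0$. Hence
\begin{equation}
\varphi=\tfrac12(kp+k^{-1}q)>0,\qquad \vec A=0,\qquad
B=\tfrac12(kp-k^{-1}q)
\end{equation}
is an admissible potential, and it solves (\ref{wave}). The equations of
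matter hold because the metric is unchanged. {\em Every such solution of
Einstein's equations is an exact solution of the model.} Examples are the
Tolman--Oppenheimer--Volkoff stars in isotropic coordinates and the
Majumdar--Papapetrou charged dust bodies of any shape.

In spherical symmetry the converse also holds. For a static spherical solution
of the model, $Z^\mu_\nu$ is diagonal and $Z^0_0=Z^i_i=0$, so both angular
components equal $-Z^r_r/2$. The Bianchi identity and the equations of matter
give $\nabla_\mu Z^\mu_r=0$. In terms of the areal radius $\bar r=r\psi^2$ this
reads
\begin{equation}
\frac{dZ^r_r}{dr}+\Big(\frac{\alpha'}{\alpha}+\frac{3\bar r'}{\bar r}\Big)
Z^r_r=0 ,
\end{equation}
so $\alpha\bar r^3Z^r_r$ is constant. At a regular centre the constant is
zero, and all of $Z^\mu_\nu$ vanishes. {\em Under the above energy conditions
the regular static spherical stars of the model and of GR are the same.} In
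particular, outside an uncharged star of mass $M$,
\begin{equation}\label{coul}
\varphi=\frac{\gamma M}{r},\qquad B=\frac{\sqrt3}{2}\frac{\gamma M}{r},\qquad
p=q=\frac{\gamma M}{2r} .
\end{equation}
This Coulomb 5-potential gives exactly the Schwarzschild metric. Its Lorentz
transform gives the exact field of a star moving with any constant velocity.

The number $M$ is also the conserved energy of the star in the theory
(\ref{I}), however compact the star is. The energy of matter is
$\int\alpha\psi^6{\cal E}\,d^3x=\int(1-q)K\,d^3x$. By (\ref{stat}) the energy
of the field is $(2\pi\gamma)^{-1}\int\nabla p\cdot\nabla q\,d^3x=\int
qK\,d^3x$. Their sum is $\int K\,d^3x=M$.

\medskip
Now let us consider an isolated system of slowly moving matter, with no
symmetry. We use the usual formal post-Newtonian expansion. The symbol $O_m$
denotes terms of order $m$ in the typical velocity, and a time derivative adds
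one order. Write
\begin{equation}
T^{00}=\rho=O_2,\qquad T^{0i}=\rho v^i=O_3,\qquad T^{ij}=O_4,\qquad
T^{ii}=\theta .
\end{equation}
In harmonic coordinates, the first post-Newtonian approximation of GR for
arbitrary matter is (\cite{BD}; equations (8) and (10)--(12) of \cite{IAU},
where the signature is opposite)
\begin{gather}
g_{00}=e^{-2w}+O_6,\quad g_{0i}=4w^i+O_5,\quad
g_{ij}=-(1+2w)\delta_{ij}+O_4,\label{pn1}\\
\Box w=4\pi\gamma(\rho+\theta)+O_6,\qquad
\Box\vec w=4\pi\gamma\rho\vec v+O_5 .\label{pn2}
\end{gather}
We shall derive these equations from the model.

The potentials have the orders $\varphi,B=O_2$ and $\vec A=O_3$. Put
$\vec\omega=\vec A/\varphi=O_1$. Then
$n^\mu=(1-\omega^2)^{-1/2}(1,\vec\omega)$. With the abbreviation
$D=\rho(\omega^2-2\vec v\cdot\vec\omega)$, the definitions (\ref{ESf}) give
\begin{equation}\label{exp}
\begin{gathered}
{\cal E}=\alpha^2\rho+D+O_6,\qquad \Sigma=\theta+D+O_6,\\
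\vec f=\rho(\vec v-\vec\omega)+O_5,\qquad f^0=\vec f\cdot\vec\omega .
\end{gathered}
\end{equation}
In the lowest order $K=P=\rho$, so $J^0=\rho+O_4$ and
$J^4=\frac{\sqrt3}{2}\rho+O_4$. Let $U>0$ be the Newtonian potential of $\rho$.
Retardation gives no term of order $3$, because the total mass is conserved in
the lowest order. Hence
\begin{equation}\label{low}
\varphi=U,\quad B=\tfrac{\sqrt3}{2}U,\quad p=q=\tfrac12U,\quad
\alpha=1-U,\quad \psi^4-\alpha^2=4U,
\end{equation}
each with an error $O_4$. The coefficient of $f^\mu$ in (\ref{J}) is then
$1+O_2$, and
\begin{equation}\label{Jv}
\vec J=\rho\vec\omega+\rho(\vec v-\vec\omega)+O_5=\rho\vec v+O_5 .
\end{equation}

In the next order (\ref{KP}), (\ref{exp}) and (\ref{low}) give
\begin{equation}
K=\rho\,(1+\tfrac12U)+D+O_6,\qquad P=\rho\,(1-\tfrac12U)+2\theta+3D+O_6 .
\end{equation}
Since $k(1-\frac{\sqrt3}{2})=k^{-1}(1+\frac{\sqrt3}{2})=\frac12$, we find from
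(\ref{J})
\begin{align}
4J^0-2\sqrt3J^4&=\tfrac12(K+P)+2\rho\omega^2
+4\rho(\vec v-\vec\omega)\cdot\vec\omega+O_6\nonumber\\
&=(\rho+\theta+2D)-2D+O_6=\rho+\theta+O_6 .\label{Js}
\end{align}
By (\ref{Jv}) and (\ref{Js}), the quantities
\begin{equation}\label{wdef}
w=4\varphi-2\sqrt3\,B,\qquad \vec w=\vec A
\end{equation}
satisfy (\ref{pn2}).

It remains to compute the metric. As $N=\varphi-\frac12U\omega^2+O_6$, we have
$p+q=4N-2\sqrt3B=w-2U\omega^2+O_6$. Also $p^2-q^2=O_6$ by (\ref{low}).
Therefore
\begin{equation}
\ln\alpha=\ln(1-q)-\ln(1+p)=-w+2U\omega^2+O_6 ,
\end{equation}
and (\ref{g}) gives
\begin{equation}
\begin{aligned}
g_{00}&=\alpha^2-4U\omega^2+O_6=e^{-2w}+O_6,\\
g_{0i}&=4U\omega^i+O_5=4w^i+O_5,\\
g_{ij}&=-\psi^4\delta_{ij}+O_4=-(1+2w)\delta_{ij}+O_4 .
\end{aligned}
\end{equation}
This is (\ref{pn1}). The ratio $\vec\omega$ has dropped out of both the sources
and the metric. Matter obeys the same covariant equations in the two theories.
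{\em Hence the model coincides with GR in the first post-Newtonian
approximation, for arbitrary matter.} All ten parameters of the parametrized
post-Newtonian formalism \cite{Will} take Einstein's values. In particular the
Einstein--Infeld--Hoffmann equations, the deflection and delay of light and the
Lense--Thirring effect are reproduced, and the Nordtvedt effect is absent.

\medskip
Let us see whether another choice of $\kappa$, $\alpha(N,B)$ and $\psi(N,B)$
could do better. Write $\alpha=1-a_1N-a_2B+\dots$ In the lowest order
(\ref{var}) gives $\kappa J^0=a_1\rho$ and $\kappa J^4=-a_2\rho$. We require
$\varphi>0$ in the Newtonian order, so that $n^\mu$ is defined there. A
constant rescaling of $A^a$ then makes $a_1=\kappa$. With
$\beta=J^4/J^0=-a_2/\kappa$ we get
\begin{equation}
\varphi=U,\qquad B=\beta U,\qquad \alpha=1-\kappa(1-\beta^2)U
\end{equation}
up to $O_4$. Newton's law requires $\kappa(1-\beta^2)=1$. A current moving
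along $s$ with the velocity of light would give no Newtonian force at all.

Suppose the model reproduces (\ref{pn1}), (\ref{pn2}) up to a change of the
time coordinate, which adds a gradient to $g_{0i}$. Then
$\psi^4-\alpha^2=4U$, so $g_{0i}=4A^i$ and $\vec A=\vec w+\nabla\xi$ for some
$\xi$. From (\ref{var}),
$\vec J=\rho\vec\omega+(4/\kappa)\rho(\vec v-\vec\omega)$. Subtracting the
equations for $\vec A$ and $\vec w$, we obtain in the leading order
\begin{equation}\label{circ}
-\nabla(\nabla^2\xi)=4\pi\gamma\,(4/\kappa-1)\,\rho\,(\vec v-\vec\omega).
\end{equation}
Apply this to a rigidly rotating axisymmetric body, and integrate along a
coaxial circle inside it. On the circle $\rho$ and $U$ are constant, so the
gradients drop out on both sides and
\begin{equation}
(4/\kappa-1)\,\rho\oint(\vec v-\vec w/U)\cdot d\vec x=0 .
\end{equation}
The vector $\vec w/U$ is an average of the velocities of the body with positive
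weights. Near the circle farthest from the axis it is strictly shorter than
$\vec v$, so there the integral is not zero. {\em Post-Newtonian agreement
therefore forces}
\begin{equation}\label{forced}
\kappa=4,\qquad \beta=\pm\sqrt3/2 .
\end{equation}
The sign of $\beta$ is only the orientation of the $s$ axis.

The next order cannot be reached. In every model of the class a static field
has the form (\ref{cs}), so space is conformally flat. We test this with the
Cotton tensor, as is done in black hole uniqueness proofs \cite{Rob}. Write a
static vacuum field of GR as $e^{-2V}dt^2-e^{2V}h_{ij}dx^idx^j$. Einstein's
equations give the Ricci tensor of $h$ as $2V_iV_j$, where $V_i=\nabla_iV$.
With $X=V^iV_i$ the Schouten tensor is $L_{ij}=2V_iV_j-\frac12Xh_{ij}$, and the
Cotton tensor $C_{ijl}=\nabla_lL_{ij}-\nabla_jL_{il}$ satisfies
\begin{equation}\label{cot}
2C_{ijl}V^iV^j=X\nabla_lX-V_l\,V^j\nabla_jX .
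\end{equation}
Conformal flatness means $C_{ijl}=0$, and so requires $X$ to be constant on the
surfaces $V={\rm const}$. In the lowest order in $\gamma$ the metric $h$ is
flat. For an axisymmetric body with quadrupole moment $M_2\ne0$ we have
$V=\gamma M/r+\gamma M_2P_2(\cos\vartheta)/r^3+O(r^{-4})$, with $P_2$ the
Legendre polynomial. Then
\begin{equation}
X-\frac{V^4}{(\gamma M)^2}=\frac{2\gamma^2MM_2P_2(\cos\vartheta)}{r^6}
+O(r^{-7}),
\end{equation}
which is not constant on distant surfaces $V={\rm const}$. So the Cotton tensor
does not vanish at order $\gamma^2$. {\em No model of the class reproduces the
second post-Newtonian approximation of GR for general bodies.} Only static
solutions of the form (\ref{cs}) can be reproduced, and under the conditions
stated above the model (\ref{model}) reproduces all of them.

The values (\ref{forced}) also fix the radiation. By (\ref{I}) the power
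carried to infinity is
$(\kappa r^2/4\pi\gamma)\oint\eta_{ab}\dot A^a\dot A^b\,d\Omega$. Take a weakly
gravitating system in rigid rotation, for example a circular binary. The
integrals of $J^0$, $J^4$ and $\rho\vec x^{\,2}$ are then constant. By
conservation of momentum, the variable dipole terms in $rA^a/\gamma$ are of
order $Mv^3$, while the quadrupole terms are of order $Mv^2$. Let $I_{ij}$ be
the traceless part of $\int\rho x^ix^jd^3x$ and $\vec e=\vec x/r$. Conservation
of mass and angular momentum gives
$\int\rho v^ix^jd^3x=\frac12\dot I_{ij}+{\rm const}$. The leading variable parts
of the retarded potentials are thus
\begin{equation}
\varphi=\frac{\gamma}{2r}\ddot I_{ij}e^ie^j,\qquad
A^i=\frac{\gamma}{2r}\ddot I_{ij}e^j,\qquad B=\beta\varphi .
\end{equation}
The angular averages of $(I_{ij}e^ie^j)^2$ and $I_{ij}I_{il}e^je^l$ are
$\frac{2}{15}I_{ij}I_{ij}$ and $\frac13I_{ij}I_{ij}$. The power is therefore
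\begin{equation}\label{pow}
\gamma\Big[\frac{2}{15}(1-\beta^2)-\frac13\Big]\dddot I_{ij}\dddot I_{ij}
=-\frac{3\gamma}{10}\,\dddot I_{ij}\dddot I_{ij} .
\end{equation}
Einstein's coefficient is $+\gamma/5$. {\em Every model of the class that
agrees with GR at first post-Newtonian order gives $-3/2$ times Einstein's
power for such a system.} The nearly circular double pulsar loses energy at
Einstein's rate \cite{Kr}. For this reason we do not offer (\ref{model}) as a
replacement for GR.

\medskip
Let us finally apply the law to Pioneer 10. A free body in the metric
(\ref{cs}) has the acceleration
\begin{equation}\label{geo}
\frac{d\vec v}{dt}=-\frac{\alpha\nabla\alpha}{\psi^4}+2v^2\nabla\ln\psi
+2\vec v\,(\vec v\cdot\nabla)\ln\frac{\alpha}{\psi^2} .
\end{equation}
This is even in $\vec v$ in every model of the class. For the solar potential
(\ref{coul}), with $z=\gamma M/2r$, it gives the law valid at any velocity:
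\begin{equation}\label{law}
\frac{d\vec v}{dt}=-\frac{\gamma M}{r^2}\left\{\Big[\frac{1-z}{(1+z)^7}
+\frac{v^2}{1+z}\Big]\vec e
-\frac{4-2z}{1-z^2}(\vec e\cdot\vec v)\,\vec v\right\}.
\end{equation}
For radial motion the leading correction to Newton's law is directed outwards
and equals
\begin{equation}
\hat a=\frac{\gamma M}{r^2}\Big(3v^2+\frac{4\gamma M}{r}\Big).
\end{equation}
With $v=4.13\times10^{-5}$ this is $2.3\times10^{-12}$ cm/s$^2$ at 40 AU and
$9.5\times10^{-13}$ cm/s$^2$ at 60 AU.

The annual amplitude found in \cite{TB} is $3.7\times10^{-8}$ cm/s$^2$ at 40
AU. It comes from putting $d\tau/dt=1-u$, with $u$ the velocity of the
spacecraft relative to the Earth. But $1-u$ is the first-order Doppler factor
of the signal, whereas the rate of a moving clock is $\sqrt{1-u^2}$. In the
present model the motion of the planets and the propagation of the signal
follow (\ref{pn1}), (\ref{pn2}), and these relativistic effects are already
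included in the analysis of the tracking data \cite{And}. So at this order the
model predicts no gravitational residual, either constant or annual. This
agrees with the attribution of the constant term to thermal recoil \cite{Tur}
and of the annual term to modelling errors \cite{And}.

Thus the linear Maxwell equations of (1+4) space, coupled to matter by
(\ref{g}) and (\ref{model}), give the complete first post-Newtonian dynamics of
GR and its exact static spherical stars. The field $Q$ is determined by these
equations and does not have to be postulated.

We have also found where the approach ends. In the class (\ref{g}), (\ref{I}),
agreement with GR at first post-Newtonian order fixes the velocity of the
current along the fifth coordinate at $\sqrt3\,c/2$. Neither the second
post-Newtonian field of a general body nor the observed decay of binary orbits
can then be obtained.

\end{document}
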